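\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\B{\mathbb{B}}
\newcommand\g{\mathfrak{g}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\rg{\mathrm{rg}}
\newcommand\Aut{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large{\bf Combinatorial Bethe ansatz and integrable\\
cellular automata for Kac--Moody algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small A}{\tiny BSTRACT:}
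{\small
For a Kac--Moody algebra $\g$ of finite, affine or symmetric type, we construct crystals of Kirillov--Reshetikhin type together with a combinatorial $R$ and a local energy satisfying the Yang--Baxter equation. Affine $\g$ is the case of the quantum toroidal algebras. The resulting cellular automata are linearized by a bijection with rigged configurations. For every finite and affine $\g$ we prove that the energy is an ultradiscrete tau function and deduce an $X=M$ identity.}
\end{quotation}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra and $U_q(L\g)$ its quantum loop algebra. If $\g$ is finite dimensional, $U_q(L\g)$ is a quantum affine algebra, and its Kirillov--Reshetikhin (KR) modules lead at $q=0$ to a theory in three parts. The first consists of the crystals $B^{a,l}$, the combinatorial $R$ and the energy \cite{KMN1,KMN2}, which define integrable cellular automata \cite{HKT}. The second is the Kerov--Kirillov--Reshetikhin (KKR) bijection with rigged configurations \cite{KR}. It linearizes the automata \cite{KOSTY} and explains the $X=M$ identity \cite{HKOTY}. It has been constructed for the nonexceptional types by type dependent algorithms \cite{SS,OSSS,OSS}. The third part is a closed formula. In type $A^{(1)}_n$, the energy of every initial segment of a state is an {\em ultradiscrete tau function} of its rigged configuration \cite{KSY1}. Kuniba, Sakamoto and Yamada conjectured the same for $D^{(1)}_n$ in Ref.~\cite{KSY2}.

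Rigged configurations and tau functions depend only on the Cartan matrix, so one may ask whether $\g$ has to be finite dimensional. For infinite dimensional $\g$ there are KR modules, tensor products and $R$ matrices \cite{Nak,He,La,N3,N4}, rigged configuration models of highest weight crystals \cite{SaS}, and fermionic forms for quiver varieties \cite{Mo}. However, $U_q(L\g)$ then has no Drinfeld--Jimbo presentation. The extra Kashiwara operator through which $R$ and the energy are usually defined is missing, and to our knowledge none of the three parts has been available.

In this paper we obtain all three by an argument independent of type. For any $\g$ satisfying the divisibility condition (\ref{div}), which includes all finite, affine and symmetric types, we construct $\g$-crystals $B^{a,l}$, a combinatorial $R$ and a local energy obeying the Yang--Baxter equation (Theorem \ref{th:R}). We also construct a KKR bijection $p\mapsto S$ that linearizes the time evolutions (Theorem \ref{th:ist}). For finite and affine $\g$, Theorem \ref{th:tau} gives the energy $\cE$ as
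\[
\cE(p_1\otimes\cdots\otimes p_k)=\max_{U\subseteq S}\bigl(\lambda_k(U)-c(U)\bigr),
\]
where $c$ is the charge and $\lambda_k$ records the capacities of the first $k$ boxes. Theorem \ref{th:XM} is the resulting $X=M$ identity. In the toroidal case it contains one extra factor coming from the null root.

We do not prove the last two theorems for indefinite $\g$. For finite dimensional $\g$ we do not construct $0$-arrows, and we compare with the usual affine crystals only in the setting of Ref.~\cite{KSY2}. There we obtain the first four of the five conjectured equalities.

The idea is to cut a rigged configuration in two. Rigged configurations label a basis of a shuffle algebra which is orthonormal at $q=0$, and the cut is the limit of an isometric factorization of that algebra. Several tools are borrowed. Shuffle algebras go back to Ref.~\cite{FO}. Their pairing, its expansion in residues and the slope factorization are due to Negu\c{t} \cite{N1,N2,N3}. For one color the expansion is a Plancherel formula of the kind proved in Ref.~\cite{BCPS}. Restriction to strings appears in Ref.~\cite{FS}, the realization of modules by means of an extra variable in Ref.~\cite{FJMM}, and the passage from almost orthonormal lattices to crystals in Refs.~\cite{KMN2,Lu}. We prove the versions that we need. The KKR theory for $sl_2$ is quoted.

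Section \ref{sec:sh} constructs the cut. Section \ref{sec:ca} derives from it the crystals, the combinatorial $R$ and the automata. The main results on rigged configurations are stated and proved in Section \ref{sec:main}. Section \ref{sec:D} returns to type $D^{(1)}_n$.

\section{Shuffle algebra at $q=0$}\label{sec:sh}

\subsection{Strings and shuffle product}
Let $\alpha_a$ $(a\in I)$ be the simple roots of $\g$, with $(\alpha_a|\alpha_a)=2d_a$ and $d_a\in\Z_{>0}$. Put $q_a=q^{d_a}$. Elements of $I$ are called colors. Throughout the paper we assume
\begin{equation}\label{div}
(\alpha_a|\alpha_{a'})\ne0\ \Longrightarrow\ d_a\mid d_{a'}\ \text{ or }\ d_{a'}\mid d_a .
\end{equation}
For $a\neq a'$ we can then write $-(\alpha_a|\alpha_{a'})=gh$, where $h=\max(d_a,d_{a'})$ and $g\in\Z_{\ge0}$ depend on the pair.

A {\em string} $s$ has a color $a_s$ and a length $j_s\ge1$. We abbreviate $d_{a_s},q_{a_s}$ to $d_s,q_s$. A {\em shape} $m$ is a finite multiset of strings. Its {\em content} is $\beta(m)=\sum_s j_s\alpha_{a_s}$, and $\Aut m$ is the group permuting its equal strings. Set
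\[
Q(s,t)=\frac{(\alpha_{a_s}|\alpha_{a_t})}{d_sd_t}\min(d_sj_s,d_tj_t)\in\Z,
\qquad
\varpi_{a,l}(s)=\delta_{a,a_s}\min(l,j_s).
\]
Functions of strings are extended additively to multisets. Let $\Gamma$ and $\Gamma_+$ be the spans of the $\varpi_{a,l}$ over $\Z$ and $\Z_{\ge0}$, and write $\kappa\le\lambda$ if $\lambda-\kappa\in\Gamma_+$. On the colors other than $a_t$, the function $-Q(\cdot,t)$ is concave and eventually constant in the length, so this restriction belongs to $\Gamma_+$.

We work over $K=\Q((q))$ with colored variables. For $x,x'$ of colors $a,a'$ put
\[
\zeta(x/x')=\frac{x-q_a^{-2}x'}{x-x'}\quad(a=a'),\qquad
\zeta(x/x')=\Bigl(\frac{x-q^{h}x'}{x-x'}\Bigr)^{g}\quad(a\ne a').
\]
Thus $\zeta(\infty)=1$ and $\zeta(0)=q^{-(\alpha_a|\alpha_{a'})}$. For sets of variables write $\zeta(X/Y)=\prod_{x\in X,\,x'\in Y}\zeta(x/x')$. The shuffle product of functions symmetric in each color is
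\[
(F*G)(Z)=\sum_{Z=X\sqcup Y}F(X)G(Y)\zeta(X/Y).
\]
Let $\cS$ be the $K$-algebra generated by the one variable monomials $x_a^n$ $(a\in I,\,n\in\Z)$. Products of generators are called words. The algebra is graded by the content, which is the sum of the $\alpha_a$ over the variables, and by the homogeneous degree. Each element is a Laurent polynomial, its numerator, divided by $\prod(x-x')^g$ over the pairs of different colors. The map $\bar F(X)=F(X^{-1})$ is an antiautomorphism of $\cS$.

To a string $s$ we attach a variable $y_s$ and the sequence of points of color $a_s$
\[
X_s=(q_s^{j_s-1}y_s,\ q_s^{j_s-3}y_s,\ \ldots,\ q_s^{1-j_s}y_s).
\]
Let $F|_m$ be the value of $F$ at $\bigsqcup_{s\in m}X_s$, and put $\zeta_{st}=\zeta(X_s/X_t)$. Note that $\zeta(x/x')=0$ if $x'$ immediately precedes $x$ in $X_s$.

\begin{lemma}\label{le:pole}
Let $F\in\cS$. Give each pair of strings of different colors in $m$ an arbitrary orientation $s\to t$. Then $F|_m/\prod_{s\to t}\zeta_{st}$ is a Laurent polynomial divided by a product of factors $y_s-q^ky_t$ with $s\to t$ and $k>0$.
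\end{lemma}

\begin{proof}
Poles can only come from pairs $s\to t$ with $g>0$. We may take $F$ to be a word. It is a sum over orderings of the variables, and we bound the pole along $y_s=q^ky_t$ term by term. A term survives only if each string appears in its own order. Let $P$ be the set of $(i,i')$ such that $x'=q^{i'}y_t\in X_t$ precedes $x=q^iy_s\in X_s$. Then $P$ is stable under lowering $i$ and under raising $i'$ within the strings. After division by $\zeta_{st}$, the pair $s,t$ contributes
\[
\prod_{(i,i')\in P}\Bigl(\frac{q^hx-x'}{x-q^hx'}\Bigr)^g .
\]
The factor $(i,i')$ has its pole at $k=i'-i+h$ and its zero at $k=i'-i-h$. Suppose that the pole has $k\le0$. If $d_sj_s\ge d_tj_t$, then
\[
i-2h\ge i'-h\ge-d_t(j_t-1)-h>-d_s(j_s+1),
\]
because $h<d_s+d_t$. Since $d_s\mid h$, the pair $(i-2h,i')$ lies in $P$, and its zero cancels the pole. This assignment is injective. If $d_sj_s<d_tj_t$, we use $(i,i'+2h)$ in the same way.
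\end{proof}

\begin{lemma}\label{le:zeta}
Put $w=y_s/y_t$. If $a_s=a_t$, then
\begin{equation}\label{same}
\zeta_{st}=\prod_{i=1}^{\min(j_s,j_t)}
\frac{w-q_s^{-|j_s-j_t|-2i}}{w-q_s^{|j_s-j_t|+2i-2}} .
\end{equation}
If $a_s\ne a_t$, then $\zeta_{st}/\zeta_{ts}\in\pm w^{-Q(s,t)}\bigl(1+q\Z[w^{\pm1}][[q]]\bigr)$.
\end{lemma}

\begin{proof}
The first product telescopes. For the second claim let $g>0$. The exponents $i,i'$ occurring in $X_s,X_t$ are symmetric about $0$, so the ratio is
\[
\pm\prod_{i,i'}\Bigl(\frac{w-q^k}{1-q^kw}\Bigr)^g,\qquad k=h+i-i'.
\]
Each fraction is $\pm w^{\operatorname{sgn}k}$ modulo $q$, with integer coefficients. By symmetry assume $h=d_t$. Averaging over $(i,i')\mapsto(-i,-i')$ and telescoping in $i'$ gives
\[
\sum_{i,i'}\operatorname{sgn}k
=\frac12\sum_i\bigl(\operatorname{sgn}(i+d_tj_t)-\operatorname{sgn}(i-d_tj_t)\bigr)
=\min(j_s,d_tj_t/d_s),
\]
which is $-Q(s,t)/g$.
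\end{proof}

\subsection{Scalar product}
Elements of different contents are declared orthogonal. For $F,G\in\cS$ of content $\beta$ we define
\begin{equation}\label{form}
\langle F,G\rangle=\sum_{\beta(m)=\beta}\frac{\mathrm{CT}\bigl(F|_m\,\bar G|_m\,\omega_m\bigr)}{|\Aut m|},
\qquad
\omega_m=\frac{\prod_s\sigma_s}{\prod_{s\ne t}\zeta_{st}},
\end{equation}
where $\sigma_s=q_s^{j_s(j_s-1)}(1-q_s^2)^{j_s}/(1-q_s^{2j_s})$. The symbol $\mathrm{CT}$ is the constant term in the $y_s$ after expansion in $q$. By Lemma \ref{le:pole} and (\ref{same}), for words and real $0<q<1$ it is the integral over the torus $|y_s|=1$. The form is symmetric, and different degrees are orthogonal.

Let $\Delta G$ be the expansion of $G(X,Y)/\zeta(X/Y)$ in the region $|X|\gg|Y|$, summed over the possible contents of $Y$. Its homogeneous components lie in $\cS\otimes\cS$, as one sees by splitting a word into two subwords.

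\begin{proposition}\label{pr:adj}
$\langle F*F',G\rangle=\langle F\otimes F',\Delta G\rangle$.
\end{proposition}

\begin{proof}
Since $\Delta$ is coassociative, we may take $F=x_a^n$. We also take $F',G$ to be words and $0<q<1$. With $X=\bigsqcup_{s\in m} X_s$, the right hand side is the sum over $m$ of the integrals of
\begin{equation}\label{integrand}
|\Aut m|^{-1}\,x^nF'(X)\,\bar G(x,X)\,\zeta(X/x)^{-1}\omega_m
\end{equation}
over $|y_s|=1$ and a small circle in $x$. On the left hand side, $(x_a^n*F')|_{m'}$ has one term for each string of color $a$ in $m'$, in which $x$ is the first point of that string. So the left hand side is a sum over shapes $m'$ with a marked string. Its terms are the integrals of
\begin{equation}\label{marked}
x^nF'(X)\,\zeta(x/X)\,\bar G(x,X)\,\omega_{m'},
\end{equation}
divided by the number of automorphisms of the marked shape.

Enlarge the small circle to $|x|=1$. The resulting integral gives the terms whose marked string has length $1$. By Lemma \ref{le:pole}, the strings of other colors produce poles only in $|x|>1$. A string $s$ of color $a$ and length $j$ produces one simple pole, at $x=q_a^{j+1}y_s$. There
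\[
-\operatorname{Res}\ \zeta(X_s/x)^{-1}\frac{dx}{x}=1-q_a^{2j},
\qquad
\zeta(x/X_s)=q_a^{-2j}\,\frac{1-q_a^{2j+2}}{1-q_a^2}.
\]
The points $(x,X_s)$ form a string $s'$ of length $j+1$ with $y_{s'}=q_ay_s$, and $\sigma_{s'}\zeta(x/X_s)=(1-q_a^{2j})\sigma_s$. Hence these residues of (\ref{integrand}) give (\ref{marked}) with the correct symmetry factor, but integrated over $|y_s|=1$ instead of $|y_{s'}|=1$.

It remains to move $|y_s|$ from $1$ to $q_a^{-1}$. For another string $t$, the relevant denominator of (\ref{marked}) is $\zeta_{st}\zeta_{ts'}$. If $a_t=a$, then (\ref{same}) places the poles in $|y_s|\ge q_a^{-2}$ or $|y_{s'}|\le q_a^2$. For the other $t$, apply Lemma \ref{le:pole} to $F'$ with $s\to t$ and to $\bar G$ with $t\to s'$. It places the poles in $|y_s|<1$ or $|y_{s'}|>1$. Thus no pole is met.
\end{proof}

\subsection{The limit $q=0$}
Order $I$, let $X^a$ be the variables of color $a$, and put
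\[
F^m=\Bigl(F\Big/\prod_{a<a'}\zeta(X^a/X^{a'})\Bigr)\Big|_m .
\]
By Lemma \ref{le:pole}, the map $F\mapsto(F^m)_m$ sends $\cS$ into
\[
\cH=\bigoplus_m\ \Q[y_s^{\pm1}\mid s\in m]^{\Aut m}((q)).
\]
It is injective because of the shapes with all lengths $1$. We call $F$ {\em integral} if its numerator has coefficients in $\Z((q))$. Products of integral elements are integral. Lemma \ref{le:pole} and the same shapes show that $F$ is integral if and only if every $F^m$ has integer coefficients.

By (\ref{same}), the summand of (\ref{form}) has the form
\[
\frac{q^{2N_m}}{|\Aut m|}\,\mathrm{CT}\Bigl(F^m\,\overline{G^m}\,\theta_m\prod(1-y_s/y_t)\Bigr).
\]
Here $N_m\in\Z$, $\theta_m\in1+q\Z[y^{\pm1}]^{\Aut m}[[q]]$, and the product is over the ordered pairs $s\ne t$ of equal color and length. This extends the form to $\cH$. Consider the vectors $q^{-N_m}\chi$, where $\chi$ is a product of Laurent Schur polynomials, one for each group of equal strings. By Weyl's integration formula their scalar products lie in $\Z[[q]]$, and they are orthonormal modulo $q$. Let $\B$ be the set of these vectors and $\cL$ their closed $\Z[[q]]$-span in the $q$-adic topology. Each $b\in\B$ has a shape, a content $\beta(b)$ and a degree. The element of content $0$ is written $\emptyset$.

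For $F\ne0$, the series $\langle F,F\rangle$ has a positive leading coefficient, and its order is twice the order of $F$ in this basis. In particular orthogonal projections onto finite dimensional subspaces exist and are contractions. A {\em unit vector} is a homogeneous integral $F\in\cS$ with $\langle F,F\rangle\in1+q\Z[[q]]$. A sum of squares of integers equals $1$ only in the obvious way, so a unit vector lies in $\pm b+q\cL$ for a unique $b\in\B$, its {\em class}. A subspace of $\cS$ is {\em good} if it has a basis of unit vectors with distinct classes.

\begin{lemma}\label{le:dense}
In each content, $\cS$ is dense in $\cH$.
\end{lemma}

\begin{proof}
If $F_a$ involves only the color $a$, then $(F_1*F_2*\cdots)^m$ is the product of the restrictions of the $F_a$. So we may assume that there is one color $a$. Then $\cS$ contains all symmetric Laurent polynomials, since words with weakly decreasing exponents are nonzero multiples of Hall--Littlewood polynomials.

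Regard $m$ as a partition with column lengths $n_1,n_2,\ldots$. Let $G_k=g_k\prod_{x\ne x'}(x-q_a^2x')$, where $g_k$ is any symmetric Laurent polynomial in $n_k$ variables. A term of $G_1*G_2*\cdots$ survives on $m'$ only if successive points of each string go to strictly later factors. This forces $m'\le m$ in the dominance order. For $m'=m$ one term survives, in which the $k$th points go to $G_k$. By telescoping it equals, up to a nonzero constant,
\[
\prod_kg_k\cdot\prod_{\{s,t\}}\ \prod_{x\in X_t}(x-q_a^{j_s+1}y_s)(x-q_a^{-j_s-1}y_s),
\]
where each unordered pair is labeled so that $j_s\ge j_t$. The last product is invertible in $\Q[y^{\pm1}]((q))$. The span of the $\prod_kg_k$ is an algebra containing $\sum_{j_s\ge k}(q_a^{j_s}y_s)^n$ for all $k\ge1$ and $n\in\Z$. It therefore contains all $\Aut m$-invariant Laurent polynomials. Induction on the dominance order finishes the proof.
\end{proof}

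\begin{lemma}\label{le:good}
Let $U=V\oplus\bigoplus_iV_i$ be an orthogonal sum of finite dimensional spaces of one content and degree, with all $V_i$ good. Suppose that $U$ is good, or that $U$ is the whole graded piece of $\cS$. Then $V$ is good, and the classes of $V$ and of the $V_i$ partition those of $U$. In the second case the latter are understood to be all elements of $\B$ of that content and degree.
\end{lemma}

\begin{proof}
Let $b$ be a class of $U$ that belongs to no $V_i$. Choose $\hat b\in b+q\cL$ in the closure of $U$, using Lemma \ref{le:dense} in the second case. Projections are contractions, so $\hat b$ is the convergent sum of its projections to the summands. The Gram matrix of a good basis of $V_i$ is integral and congruent to $1$, so the projection to $V_i$ lies in $q\cL$. Hence the projection to $V$ is a unit vector of class $b$. These vectors span $V$. Indeed, a nonzero vector of $V$ orthogonal to them would have a leading term orthogonal to every class of $U$.
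\end{proof}

For an integer valued function $\lambda$ on strings, let $T^\lambda$ be the permutation of $\B$ given by multiplication by $\prod_sy_s^{\lambda(s)}$. It preserves shapes and raises $\deg b$ by $\lambda(b)$, the value of $\lambda$ on the shape of $b$.

By Lemma \ref{le:zeta}, changing the order of $I$ preserves $\cL$ and acts on $\B$ modulo $q$ by a signed permutation commuting with the $T^\lambda$. We use it to identify the sets $\B$ for different orders. Suppose that $b,b'$ involve disjoint sets of colors. Let $b\circ b'$ be their ordinary product, in an order where the colors of $b$ come first. If $F,F'$ are unit vectors of classes $b,b'$, then $F*F'$ is a unit vector of class $b\circ b'$. Lemma \ref{le:zeta} gives the exchange relation
\begin{equation}\label{exch}
b\circ b'=\bigl(T^{Q(\cdot,b)}b'\bigr)\circ\bigl(T^{-Q(\cdot,b')}b\bigr).
\end{equation}

\subsection{Cutting}
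Let $\cS_{\ge0}$ consist of the elements that stay finite when any set of variables is scaled to $0$. Let $\cS_{<0}$ consist of those that tend to $0$ when any nonempty set of variables is scaled to $\infty$. These are graded subalgebras, and their graded pieces are finite dimensional. Degrees are nonnegative in $\cS_{\ge0}$, and negative in $\cS_{<0}$ for nonzero content.

For $\mu\in\Z^I$, multiplication by $\prod_a\prod_{x\in X^a}x^{\mu_a}$ is an isometric automorphism of $\cS$. It acts on $\B$ as $T^\mu$, where $\mu(s)=\mu_{a_s}j_s$. Let $\cS_{\ge\mu}$ and $\cS_{<\mu}$ be the images of the two subalgebras, and put $\cS_{[0,\mu)}=\cS_{\ge0}\cap\cS_{<\mu}$.

\begin{proposition}\label{pr:fac}
Multiplication $\cS_{\ge0}\otimes\cS_{<0}\to\cS$ is an isometric isomorphism. For $\mu\in\Z^I_{\ge0}$ one has $\cS_{\ge0}=\cS_{\ge\mu}*\cS_{[0,\mu)}$ and $\cS_{<\mu}=\cS_{[0,\mu)}*\cS_{<0}$.
\end{proposition}

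\begin{proof}
For homogeneous $A$, let $o_A(\gamma)$ be the order of $A(X,uY)$ at $u=0$, where $Y$ has content $\gamma$. Then $A\in\cS_{\ge0}$ means $o_A\ge0$, and $A\in\cS_{<0}$ means $o_A(\gamma)>\deg A$ for all proper $\gamma$.

Let $F\in\cS_{\ge0}$, and let $G\in\cS_{<0}$ have content $\gamma$ and degree $d$. The product formula shows that $o_{F*G}(\gamma')\ge d$, with equality only if $\gamma'\ge\gamma$. It also shows that the leading term of $\Delta(F*G)$ for $\gamma'=\gamma$ is $F\otimes G$. Let $F',G',\gamma',d'$ be other such data. By Proposition \ref{pr:adj}, $\langle F'*G',F*G\rangle$ vanishes if $d'<d$, or if $d'=d$ and $\gamma'\not\ge\gamma$. By symmetry it vanishes unless $(\gamma',d')=(\gamma,d)$, and then it equals $\langle F',F\rangle\langle G',G\rangle$. So multiplication is isometric, hence injective.

For surjectivity let $A\notin\cS_{\ge0}$ be homogeneous. Put $d=\min o_A<0$, and choose a minimal $\gamma$ with $o_A(\gamma)=d$. Write the corresponding leading term of $\Delta A$ as $\sum F_i\otimes G_i$ with both families linearly independent. Passing to the leading term in $Y$ does not change the order of the denominator $\prod(x-x')^g$ along a subset or a superset of $Y$. Therefore
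\begin{equation}\label{inherit}
o_{G_i}(\gamma')\ge o_A(\gamma'),\qquad d+o_{F_i}(\gamma')\ge o_A(\gamma+\gamma').
\end{equation}
It follows that $F_i\in\cS_{\ge0}$ and $G_i\in\cS_{<0}$. Subtracting $\sum F_i*G_i$ from $A$ keeps $o_A\ge d$ and strictly shrinks the upper set generated by $o_A^{-1}(d)$. After finitely many steps we arrive in $\cS_{\ge0}$.

By (\ref{inherit}), $A\in\cS_{<\mu}$ implies $F_i\in\cS_{<\mu}$. Since $\cS_{<0}\subset\cS_{<\mu}$, the procedure stays inside $\cS_{<\mu}$. Likewise, when it is run at $\mu$ on an element of $\cS_{\ge0}$, it gives $G_i\in\cS_{\ge0}$. This proves the last two assertions.
\end{proof}

By the isometry, products of good bases of graded pieces of $\cS_{\ge0}$ and $\cS_{<0}$ are again good. In content $\beta\ne0$ and a fixed degree, at most one of the two subalgebras is nonzero, and its orthogonal complement is spanned by products with both factors of smaller content. Induction on $\beta$ and Lemma \ref{le:good} show that $\cS_{\ge0}$ and $\cS_{<0}$ are good. They also show that multiplication induces a bijection
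\[
\B_{\ge0}\times\B_{<0}\longrightarrow\B
\]
from their sets of classes. We write the inverse as $b\mapsto(b_{\ge0},b_{<0})$. Content and degree are additive under it. In particular every $b$ is the class of a unit vector. For any $\lambda$ define the {\em cut at $\lambda$} by
\[
b_{\ge\lambda}=T^\lambda\bigl((T^{-\lambda}b)_{\ge0}\bigr),\qquad
b_{<\lambda}=T^\lambda\bigl((T^{-\lambda}b)_{<0}\bigr).
\]
It is a bijection onto $\B_{\ge\lambda}\times\B_{<\lambda}$, where $\B_{\ge\lambda}=T^\lambda\B_{\ge0}$ and $\B_{<\lambda}=T^\lambda\B_{<0}$.

For $\mu\in\Z^I$ the cut comes from $\cS=\cS_{\ge\mu}*\cS_{<\mu}$. A given $b$ lies in $\B_{\ge\mu}$ if all $\mu_a$ are very negative, and in $\B_{<\mu}$ if they are all large. For $b,b'$ with disjoint colors, the associativity of $*$ gives
\begin{equation}\label{sep}
\bigl((b\circ b')_{\ge\mu},\,(b\circ b')_{<\mu}\bigr)=
\begin{cases}
(b\circ b'_{\ge\mu},\ b'_{<\mu})&\text{if }b\in\B_{\ge\mu},\\
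(b_{\ge\mu},\ b_{<\mu}\circ b')&\text{if }b'\in\B_{<\mu}.
\end{cases}
\end{equation}

The cut at $\varpi=\varpi_{a,l}$ becomes a cut of this kind in a larger algebra. Adjoin a color $\star$ with $d_\star=ld_a$ and $(\alpha_\star|\alpha_{a'})=-ld_a\delta_{a,a'}$ for $a'\in I$. Condition (\ref{div}) still holds. Let $\tilde\cS$ be the new shuffle algebra, $z$ a variable of color $\star$, and $[N]$ the vector equal to $N$ at $\star$ and to $0$ on $I$. Since $Q(\cdot,z)=-\varpi$ on the old strings, (\ref{exch}) reads $z^n\circ b=(T^{-\varpi}b)\circ z^{n+\varpi(b)}$ for $b\in\B$. Thus (\ref{sep}) shows that the cut of $z^n\circ b$ at $[N]$ is
\begin{equation}\label{probe}
\begin{cases}
(z^n\circ b_{\ge0},\ b_{<0})&\text{if }N\le n,\\
(T^{-\varpi}(b_{\ge\varpi}),\ z^{n'}\circ b_{<\varpi})&\text{if }N>n+\varpi(b),
\end{cases}
\end{equation}
where $n'=n+\varpi(b)-\varpi(b_{<\varpi})$.

\begin{proposition}\label{pr:cut}
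If $\lambda-\kappa$ lies in $\Z^I_{\ge0}$ or in $\Gamma_+$, then
\begin{equation}\label{assoc}
(b_{<\lambda})_{<\kappa}=b_{<\kappa},\qquad
(b_{\ge\kappa})_{\ge\lambda}=b_{\ge\lambda},\qquad
(b_{\ge\kappa})_{<\lambda}=(b_{<\lambda})_{\ge\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\kappa=0$. Let first $\lambda=\mu\in\Z^I_{\ge0}$. By Proposition \ref{pr:fac}, Lemma \ref{le:good} and induction on the content, $\cS_{[0,\mu)}$ is good. So $b$ is the class of a product of three unit vectors from $\cS_{\ge\mu}$, $\cS_{[0,\mu)}$ and $\cS_{<0}$. The two ways of bracketing give (\ref{assoc}).

For $\lambda=\varpi_{a,l}$, apply this case in $\tilde\cS$ to $z^n\circ b$ and the cuts $[0],[N]$, with $0\ll n\ll N$. By (\ref{probe}), the three identities become those for $b$ and the cuts $0,\lambda$.

Finally, suppose that (\ref{assoc}) holds for $(\kappa,\nu)$ and for $(\nu,\lambda)$. The first two identities for $(\kappa,\lambda)$ are then immediate. Both sides of the third have the cut $\bigl((b_{\ge\nu})_{<\lambda},(b_{<\nu})_{\ge\kappa}\bigr)$ at $\nu$, so they agree. This covers all of $\Gamma_+$.
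\end{proof}

\section{Integrable cellular automata}\label{sec:ca}

\subsection{Crystals}
For $\kappa\le\lambda$ in $\Gamma$ put $b(\kappa,\lambda)=T^{-\kappa}\bigl((b_{\ge\kappa})_{<\lambda}\bigr)$. Define
\[
B^{a,l}=\B_{\ge0}\cap\B_{<\varpi_{a,l}}\qquad(a\in I,\ l\ge1).
\]
Each $b\in\B$ thus places the element $b(\kappa,\kappa+\varpi_{a,l})\in B^{a,l}$ on every edge of the lattice $\Gamma$. Consider
\[
\cP=B^{a_1,l_1}\otimes\cdots\otimes B^{a_L,l_L},\qquad
\lambda_k=\varpi_{a_1,l_1}+\cdots+\varpi_{a_k,l_k}.
\]
By Proposition \ref{pr:cut}, successive cuts give a bijection
\begin{equation}\label{split}
\B_{\ge0}\longrightarrow\cP\otimes\B_{\ge0},\qquad
b\longmapsto b(0,\lambda_1)\otimes\cdots\otimes b(\lambda_{L-1},\lambda_L)\otimes(T^{-\lambda_L}b)_{\ge0},
\end{equation}
which is additive in the content. Let $\Phi(p)$ be the preimage of $p\otimes\emptyset$. Then $\Phi$ is a bijection from $\cP$ onto $\B_{\ge0}\cap\B_{<\lambda_L}$. For $p_{[k]}=p_1\otimes\cdots\otimes p_k$ we have $\Phi(p_{[k]})=\Phi(p)_{<\lambda_k}$.

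\begin{proposition}\label{pr:cry}
The set $B^{a,l}$ is the crystal of an integrable $U_q(\g)$-module $W^{a,l}$ in category $\mathcal O$, with $b$ of weight $l\Lambda_a-\beta(b)$. There are degree preserving Kashiwara operators on $\B_{\ge0}$ for which (\ref{split}) obeys the tensor product rule. In particular $\Phi$ commutes with every $\tilde e_i$.
\end{proposition}

As in Ref.~\cite{KMN2}, crystal bases are taken up to sign. We use the tensor product convention of Ref.~\cite{Ka}.

\begin{proof}
Work in $\tilde\cS$, with the elements that stay finite when any set of variables with colors in $I$ is scaled to $0$. For $i\in I$ put $f_iA=A*x_i^0$, and let $e'_iA$ be the value of $A$ when one variable of color $i$ is $0$. Let $k_iA=q^{-(\alpha_i|\beta)}A$ for $A$ of content $\beta$. By Proposition \ref{pr:adj}, $e'_i$ is adjoint to $f_i$. The product formula gives
\begin{equation}\label{der}
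e'_i(A*A')=A*e'_iA'+e'_iA*k_iA'.
\end{equation}
In particular $e'_if_i=q_i^{-2}f_ie'_i+1$. Hence $\cS_{\ge0}$ is the orthogonal sum of the spaces $f_i^{(r)}\ker e'_i$. On $\ker e'_i$ the divided power $f_i^{(r)}$ preserves integrality and multiplies the form by an element of $1+q\Z[[q]]$. By Lemma \ref{le:good} and induction, $\ker e'_i$ is good. So changing $r$ by one defines $\tilde e_i$ and $\tilde f_i$ on $\B_{\ge0}$. The same holds for each $\tilde\cS_{\ge[-N]}$.

Let $W$ be the part of $\bigcup_N\tilde\cS_{\ge[-N]}\cap\tilde\cS_{<[N]}$ with exactly one variable $z$. It is defined by imposing the conditions at $0$ and $\infty$ only on sets not containing $z$. Its graded pieces are finite dimensional and good. By (\ref{probe}) its classes are the $z^n\circ b$ with $n\in\Z$ and $b\in B^{a,l}$. It is preserved by $e'_i$ and by
\[
F_iw=w*x_i^0-x_i^0*k_iw .
\]
For $e'_i$ this follows as in (\ref{inherit}). For $F_i$, the only terms not visibly tending to $0$ are those where the new variable alone goes to $\infty$, and they cancel. From (\ref{der}) we get
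\[
e'_iF_{i'}=q^{-(\alpha_i|\alpha_{i'})}F_{i'}e'_i+\delta_{i,i'}(1-k_i^2).
\]
Thus $F_i$, $k_i$ and $E_i=(q_i^{-1}-q_i)^{-1}k_i^{-1}e'_i$ satisfy the relations of $U_q(\g)$ other than the Serre relations.

By Proposition \ref{pr:fac}, $x_i^0*W$ is orthogonal to $W$, so $F_i$ is adjoint to $e'_i$ on $W$. If $e'_iw=0$ and $k_iw=q_i^nw$, then
\[
e'_iF_i^rw=\frac{1-q_i^{-2r}}{1-q_i^{-2}}\,\bigl(1-q_i^{2(n-r+1)}\bigr)F_i^{r-1}w .
\]
For $w\neq0$, positivity of the form forces $n\ge0$ and $F_i^{n+1}w=0$. So $W$ is integrable, and the Serre relations follow (Ref.~\cite{KMPY}, Proposition B.1). For $r\le n$ the same formula shows that $F_i^{(r)}$ multiplies the form on such $w$ by an element of $1+q\Z[[q]]$. As before, the classes form a crystal base. We let $W^{a,l}$ be the degree $0$ part of $W$. Multiplication by powers of $z$ identifies it with the other degrees.

Under the isometry $w\otimes A\mapsto A*w$ from $W\otimes\cS_{\ge0}$, we have
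\[
f_i=F_i\otimes1+k_i\otimes f_i,\qquad e'_i=e'_i\otimes1+k_i\otimes e'_i .
\]
These are the formulas for a tensor product of $U_{q_i}(sl_2)$-modules, in the limit where the highest weights of the second factor tend to infinity. So the tensor product rule holds for the classes (Ref.~\cite{Ka}, Theorem 1; see also Ref.~\cite{Lu}, Chapter 17). On the other hand $A\mapsto z^n*A$ commutes with $f_i$ and $e'_i$. The second line of (\ref{probe}) now gives the claim on (\ref{split}) for $L=1$, and iteration gives it in general.
\end{proof}

\begin{remark}
The following relation with KR modules is not used later. Suppose $g\le1$ for all pairs of colors, as in all finite and affine types except $A^{(1)}_1$. In Ref.~\cite{N3} the simple module $L(\psi)$ of highest $\ell$-weight $\psi$ is realized, in our notation, as the quotient of $\cS_{<0}$ by the radical of the pairing $\langle G,A\prod\psi(x)\rangle$ with $A\in\cS_{\ge0}$. Here $\psi$ is expanded at $\infty$. The KR module has $\psi_a(x)=(q_a^lx-1)/(x-q_a^l)$ and $\psi_i=1$ for $i\ne a$, which is $\zeta(z/x)/\zeta(x/z)$ at $z=1$. By Proposition \ref{pr:adj} the pairing then equals $\langle G*z^{-\deg G},z^{-\deg A}*A\rangle$. The two arguments lie in $W*\cS_{<0}$ and $\cS_{\ge0}*W$, so only their projections to $W^{a,l}$ contribute. By (\ref{exch}) both families reach every class of $W^{a,l}$. Hence $B^{a,l}$ has the character of the KR module.
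\end{remark}

\subsection{Combinatorial $R$ and energy}
For $b\in\B$ and $\lambda\in\Gamma$ put
\begin{equation}\label{taub}
\tau_b(\lambda)=-\deg\,(T^{-\lambda}b)_{<0}
=\lambda(b)-\deg b+\deg\,(T^{-\lambda}b)_{\ge0}.
\end{equation}
This number depends only on $b_{<\lambda}$. It is nonnegative, and it vanishes exactly when $b\in\B_{\ge\lambda}$. Define the {\em energy} of $p\in\cP$ by $\cE(p)=\tau_{\Phi(p)}(\lambda_L)$. Then
\begin{equation}\label{Ek}
\cE(p_{[k]})=\tau_{\Phi(p)}(\lambda_k).
\end{equation}

The image of $\Phi$ does not depend on the order of the factors. We may therefore define $R:B^{a,l}\otimes B^{a',l'}\to B^{a',l'}\otimes B^{a,l}$ and the {\em local energy} $H$ by
\begin{gather*}
R(\xi\otimes\eta)=\eta'\otimes\xi'\iff\Phi(\xi\otimes\eta)=\Phi(\eta'\otimes\xi'),\\
H(\xi\otimes\eta)=\cE(\xi\otimes\eta)-\cE(\xi)-\cE(\eta').
\end{gather*}
As in Ref.~\cite{KSY2}, $p_j^{(i)}$ denotes the result of moving $p_j$ to the $i$th position by $R$.

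\begin{theorem}\label{th:R}
The map $R$ is an isomorphism of $\g$-crystals, and $H$ is constant on connected components. The map
\[
\xi[d]\otimes\eta[d']\longmapsto\eta'[d'+H(\xi\otimes\eta)]\otimes\xi'[d-H(\xi\otimes\eta)]\qquad(d,d'\in\Z)
\]
satisfies the Yang--Baxter equation. Both $\Phi$ and $\cE$ are invariant under $R$ acting on adjacent factors, and
\begin{equation}\label{Esum}
\cE(p)=\sum_{j=1}^L\cE(p_j^{(1)})+\sum_{1\le i<j\le L}H(p_i\otimes p_j^{(i+1)}).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:cry}, $R$ preserves weights and commutes with the $\tilde e_i$, so it is an isomorphism. Fix $b\in\B$ and a square in $\Gamma$ with vertices $\kappa$, $\kappa+\varpi$, $\kappa+\varpi'$ and $\nu=\kappa+\varpi+\varpi'$. By (\ref{assoc}), the two routes from $\kappa$ to $\nu$ carry pairs $\xi\otimes\eta$ and $\eta'\otimes\xi'$ with the same image $b(\kappa,\nu)$ under $\Phi$. So they are related by $R$. We claim that
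\begin{equation}\label{Hdiff}
H(\xi\otimes\eta)=\tau_b(\nu)-\tau_b(\kappa+\varpi)-\tau_b(\kappa+\varpi')+\tau_b(\kappa).
\end{equation}
By the first expression in (\ref{taub}), the right hand side is unchanged when $b$ is replaced by $b_{<\nu}$. By the second, whose first two terms are affine in $\lambda$, it is unchanged when $b$ is replaced by $b_{\ge\kappa}$. So we may take $\kappa=0$ and $b=\Phi(\xi\otimes\eta)$, where (\ref{Hdiff}) is the definition. For this $b$ and $\lambda\in\Gamma_+$, Proposition \ref{pr:cry} shows that $\tilde e_i$ does not change $\deg\,(T^{-\lambda}b)_{\ge0}$. Hence $H$ is constant on components.

Now let $b=\Phi(p)$. Any sequence of $R$'s moves the path $0,\lambda_1,\ldots,\lambda_L$ across squares and turns $p$ into the elements that $b$ places on the new path. This proves the invariance of $\Phi$ and $\cE$. By (\ref{Hdiff}), the affine part of a factor on an edge $(\kappa,\kappa+\varpi)$ always differs from $\tau_b(\kappa)-\tau_b(\kappa+\varpi)$ by a constant attached to that factor. So the result depends only on the final permutation, which is the Yang--Baxter equation. Summing (\ref{Hdiff}) over the squares crossed when $p_j$ moves to the first position gives $\tau_b(\lambda_j)-\tau_b(\lambda_{j-1})-\cE(p_j^{(1)})$. This yields (\ref{Esum}).
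\end{proof}

\subsection{States and time evolution}
We view $p\in\cP$ as a row of boxes, with $\emptyset$ an empty box. Passing an empty carrier $\emptyset\in B^{a,l}$ through it by $R$ gives $\emptyset\otimes p\simeq T_{a,l}(p)\otimes\xi$. By (\ref{split}), $\Phi(\emptyset\otimes p)=T^{\varpi_{a,l}}\Phi(p)$ and $\Phi(p\otimes\emptyset)=\Phi(p)$. Hence
\begin{equation}\label{evol}
\Phi(T_{a,l}(p))=T^{\varpi_{a,l}}\Phi(p)\qquad\text{whenever }\xi=\emptyset .
\end{equation}

The condition on $\xi$ disappears on the infinite line. Take boxes $B^{a_k,l_k}$ $(k\in\Z)$ in which every color occurs infinitely often in both directions. Define $\lambda_k$ by $\lambda_0=0$ and $\lambda_k-\lambda_{k-1}=\varpi_{a_k,l_k}$. A state is a sequence $(p_k)$ with almost all $p_k$ empty.

\begin{proposition}\label{pr:line}
The map $b\mapsto(b(\lambda_{k-1},\lambda_k))_{k\in\Z}$ is a bijection from $\B$ to the set of states. Every carrier comes out empty, and $T_{a,l}$ corresponds to $T^{\varpi_{a,l}}$. In particular the $T_{a,l}$ are invertible and commute.
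\end{proposition}

\begin{proof}
The content of $b_{\ge\lambda_k}$ decreases with $k$, so this element is eventually a fixed $b'$. Since $\deg b'\ge\lambda_k(b')$ for all large $k$, we get $b'=\emptyset$. Similarly $b_{<\lambda_k}=\emptyset$ for $k\ll0$. Bijectivity now follows from (\ref{split}). Put $\varpi=\varpi_{a,l}$. The squares between the paths $(\lambda_k)$ and $(\lambda_k-\varpi)$ describe the passage of the carrier $b(\lambda_k-\varpi,\lambda_k)$, which is empty for $|k|\gg0$. The second path carries the state of $T^\varpi b$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Inverse scattering}
A {\em rigged configuration} $S$ is a finite multiset of strings, each with a rigging $\rg(s)\in\Z$. No inequalities are imposed for the moment. The charge of $U\subseteq S$ is
\[
c(U)=\tfrac12Q(U,U)+\sum_{s\in U}\rg(s).
\]

\begin{theorem}\label{th:ist}
There is a shape preserving bijection $b\mapsto S(b)$ from $\B$ to the set of rigged configurations such that $\deg b=c(S(b))$, and such that $T^\lambda$ $(\lambda\in\Gamma)$ adds $\lambda(s)$ to each $\rg(s)$. Thus $T_{a,l}$ becomes the linear flow
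\[
\rg(s)\longmapsto\rg(s)+\delta_{a,a_s}\min(l,j_s).
\]
An element $b\in\B_{\ge0}$ satisfies $\tilde e_ab=0$ if and only if all its riggings of color $a$ are nonnegative.
\end{theorem}

We begin with one color, which we drop from the notation. The following facts on the box-ball system with boxes of capacity one are known.
\begin{enumerate}
\item[(K1)] The KKR map is a bijection from the highest states of length $L$ to the $S$ with $0\le\rg(s)\le L-Q(s,S)$. It is unchanged by appending empty boxes \cite{KR}.
\item[(K2)] If the carrier of capacity $l$ comes out empty, its passage adds $\min(l,j_s)$ to $\rg(s)$ (Ref.~\cite{KOSTY}, Proposition 2.6).
\item[(K3)] For a highest state $p$, the total number of balls in the first $k$ boxes of $p,T_\infty(p),T^2_\infty(p),\ldots$ is $\max_{U\subseteq S}(k\varpi_1(U)-c(U))$ \cite{KSY1}.
\end{enumerate}

\begin{lemma}\label{le:one}
For one color there is a shape preserving bijection $b\mapsto S$, with $\deg b=c(S)$, under which $T^\lambda$ adds $\lambda$ to the riggings. For every $\lambda\in\Gamma$,
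\begin{gather}
\tau_b(\lambda)=\max_{U\subseteq S}\bigl(\lambda(U)-c(U)\bigr),\label{tau1}\\
b\in\B_{<\lambda}\iff\rg(s)+Q(s,S)\le\lambda(s)\text{ for all }s\in S.\label{vac1}
\end{gather}
\end{lemma}

\begin{proof}
The conditions defining $W$ force the numerator to depend only on $z$. So $W^{l}$ has weight multiplicities at most one, and it is the simple module of dimension $l+1$. Tensor products of two such modules are multiplicity free, hence $R$ is the usual one. By Proposition \ref{pr:line}, $\B$ is the set of finite ball configurations on $\Z$, and $T^{\varpi_l}$ is the usual $T_l$. In particular $T_1$ is the translation. Every configuration becomes highest after a translation to the right. So (K1) and (K2) give a unique extension of the KKR map to a bijection under which all $T^\lambda$ shift the riggings. The equivalence (\ref{vac1}) follows from (K1) by such a shift.

In each content, $\cS_{\ge n}\cap\cS_{<n+1}$ is spanned by $\prod x^n$. Cutting $b_{<0}$ at all negative integers therefore shows that $-\deg b_{<0}$ is the sum over $n\ge0$ of the numbers of balls in $(T_\infty^nb)_{<0}$. After a translation this is the quantity in (K3). This proves (\ref{tau1}) for $\lambda=0$, and a shift gives all $\lambda$. Taking $\lambda=k\varpi_1$ with $k\gg0$ gives $\deg b=c(S)$. Applying this to $T_lb$ gives $\varpi_l(b)=\varpi_l(S)$ for all $l$, so the shapes agree.
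\end{proof}

{\it Proof of Theorem \ref{th:ist}}.
For each color $a$ there is a unique expression $b=b'\circ b^a$ with $b^a$ of color $a$ and $b'$ free of that color. Let $S^a$ be the rigged configuration of $b^a$ from Lemma \ref{le:one}, and set $S(b)=\bigsqcup_aS^a$. If $b=b_1\circ b_2\circ\cdots$ with $b_a$ of color $a$, then (\ref{exch}) gives
\[
b^a=T^{-\sum_{a'>a}Q(\cdot,b_{a'})}\,b_a .
\]
The shifts depend only on the shape, so $b\mapsto S(b)$ is a bijection with the stated behavior under $T^\lambda$. Moreover $\deg b=\sum_ac(S^a)+\sum_{a<a'}Q(S^a,S^{a'})=c(S(b))$.

Let $b\in\B_{\ge0}$ be the class of $f_a^{(r)}A$ with $e'_aA=0$. Take $\mu_a=1$ and all other $\mu_{a'}$ very negative. The numerator of $A$ is divisible by every variable of color $a$, so $A\in\cS_{\ge\mu}$. Also $f_a^{(r)}1\in\cS_{<\mu}$. These two vectors therefore represent the cut of $b$ at $\mu$, which by (\ref{sep}) is $(b'\circ(b^a)_{\ge1},(b^a)_{<1})$. Consequently $b^a\in\B_{\ge0}$ and
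\begin{equation}\label{fa}
\tilde f_a(b'\circ b^a)=b'\circ\tilde f_ab^a,
\end{equation}
and $r=0$ if and only if $b^a\in\B_{\ge1}$. By (\ref{tau1}) with $\lambda=\varpi_{a,l}$ and $l\gg0$, the latter means $c(U)\ge\sum_{s\in U}j_s$ for all $U\subseteq S^a$. This holds exactly when all riggings in $S^a$ are nonnegative.
\hfill$\square$

\subsection{Ultradiscrete tau functions}
From now on $\g$ is of finite or affine type. Then $Q$ is positive semidefinite, because
\begin{equation}\label{psd}
Q(U,U)=\int_0^\infty(\gamma_u|\gamma_u)\,du,\qquad
\gamma_u=\sum_{s\in U,\ d_sj_s>u}\alpha_{a_s}/d_s .
\end{equation}
A rigged configuration is {\em null} if $Q(S,S)=0$ and all its riggings vanish. In finite type only the empty one is null.

\begin{theorem}\label{th:tau}
For all $b\in\B$ and $\lambda\in\Gamma$,
\[
\tau_b(\lambda)=\max_{U\subseteq S(b)}\bigl(\lambda(U)-c(U)\bigr).
\]
In particular, for any state $p\in\cP$, highest or not, and $S=S(\Phi(p))$,
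\begin{equation}\label{main}
\cE(p_{[k]})=\max_{U\subseteq S}\bigl(\lambda_k(U)-c(U)\bigr)\qquad(0\le k\le L).
\end{equation}
\end{theorem}

Together with (\ref{Hdiff}), this gives a closed formula for the local energy at every vertex of every time evolution pattern.

\begin{proof}
By a shift we may assume $\lambda=0$. Writing $S=S(b)$, we have to show
\begin{equation}\label{goal}
\deg b_{<0}=\min_{U\subseteq S}c(U).
\end{equation}
We use induction on the content. Call $b$ {\em stable} if $\rg(s)+Q(s,S)\le0$ for all $s\in S$.

Fix a color $a$ and put $S'=S\setminus S^a$. For $U'\subseteq S'$ let $\nu_{U'}$ be the restriction of $-Q(\cdot,U')$ to the color $a$, and put $\nu=\nu_{S'}$. Then $0\le\nu_{U'}\le\nu$. By (\ref{exch}), $b=(T^{-\nu}b^a)\circ b''$ with $S(b'')=S'$. Take $\mu_a=0$ and all other $\mu_{a'}$ large. By (\ref{sep}),
\begin{equation}\label{topple}
b_{\ge\mu}=T^{-\nu}\bigl((b^a)_{\ge\nu}\bigr),\qquad
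S(b_{<\mu})=S\bigl((b^a)_{<\nu}\bigr)\sqcup S'.
\end{equation}
Replacing $b$ by $b_{<\mu}$ does not change the left hand side of (\ref{goal}), by (\ref{assoc}). By (\ref{tau1}), the right hand side equals
\[
\min_{U'\subseteq S'}\bigl(c(U')-\tau_{b^a}(\nu_{U'})\bigr).
\]
Since $\nu_{U'}\le\nu$, this depends on $b^a$ only through $(b^a)_{<\nu}$. So it does not change either.

By (\ref{vac1}) and (\ref{topple}), $b$ is stable if and only if $b_{\ge\mu}=\emptyset$ for each of these $\mu$, as $a$ runs over $I$. If $b$ is not stable, some $b_{<\mu}$ has smaller content, and we are done by induction. This description and (\ref{assoc}) also show that
\begin{equation}\label{stab}
b\text{ is stable}\iff b_{\ge0}\text{ is stable}.
\end{equation}

Let $b$ be stable. For $V\subseteq S$, (\ref{psd}) gives
\begin{equation}\label{diff}
c(S)-c(S\setminus V)=\sum_{s\in V}\bigl(\rg(s)+Q(s,S)\bigr)-\tfrac12Q(V,V)\le0 .
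\end{equation}
So the minimum in (\ref{goal}) is $c(S)=\deg b$. Taking $V=S$ shows that stable elements have degree at most $0$. By (\ref{stab}) this applies to $b_{\ge0}$, whose degree is nonnegative. Hence $\deg b_{\ge0}=0$ and $\deg b_{<0}=\deg b$. This proves (\ref{goal}), and (\ref{main}) follows from (\ref{Ek}).
\end{proof}

\begin{lemma}\label{le:null}
The stable elements of $\B_{\ge0}$ are exactly those with a null rigged configuration.
\end{lemma}

\begin{proof}
For such an element, equality holds in (\ref{diff}) with $V=S$. So $Q(S,S)=0$ and $\rg(s)=-Q(s,S)$. All $\gamma_u$ in (\ref{psd}) then lie in the radical, whence $Q(\cdot,S)=0$. Conversely a null configuration is stable and has $c(U)\ge0$ for all $U$. It lies in $\B_{\ge0}$ by Theorem \ref{th:tau}.
\end{proof}

\begin{remark}
In finite type, (\ref{stab}) and Lemma \ref{le:null} show that the stable elements are those of $\B_{<0}$. Hence $\cP$ corresponds exactly to the $S$ with
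\[
c(U)\ge0\quad(U\subseteq S),\qquad \rg(s)\le\lambda_L(s)-Q(s,S)\quad(s\in S).
\]
The proof also gives a KKR algorithm common to all finite types. To compute $b_{<0}$, repeat the $sl_2$ operation (\ref{topple}), one color at a time, until the configuration is stable. The result does not depend on the order in which the colors are chosen.
\end{remark}

\subsection{Fermionic formula}
Let $\cP_+$ be the set of $p\in\cP$ killed by all $\tilde e_a$. For a shape $m$, let $m^{(a)}_j$ be the multiplicity of the string $s=(a,j)$ and $P^{(a)}_j=\lambda_L(s)-Q(s,m)$ its vacancy number. Put
\[
Z_\g=\sum_{Q(m,m)=0}e^{-\beta(m)} .
\]
Then $Z_\g=1$ in finite type, and $Z_\g=\prod_{j\ge1}(1-e^{-j\delta})^{-1}$ in symmetric affine type with null root $\delta$.

\begin{theorem}\label{th:XM}
For $\g$ of finite or affine type,
\[
Z_\g\sum_{p\in\cP_+}v^{\cE(p)}e^{-\beta(p)}
=\sum_m v^{\frac12Q(m,m)}e^{-\beta(m)}
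\prod_{m^{(a)}_j>0}\begin{bmatrix}P^{(a)}_j+m^{(a)}_j\\ m^{(a)}_j\end{bmatrix}_v ,
\]
where $m$ runs over the shapes with $P^{(a)}_j\ge0$ whenever $m^{(a)}_j>0$.
\end{theorem}

\begin{proof}
Consider the $S=S(b)$ with $0\le\rg(s)\le\lambda_L(s)-Q(s,S)$ for all $s\in S$. Since
\[
\lambda_L(S)-c(S)=\tfrac12Q(S,S)+\sum_{s\in S}\bigl(\lambda_L(s)-Q(s,S)-\rg(s)\bigr),
\]
the right hand side is the sum of $v^{\lambda_L(S)-c(S)}e^{-\beta(S)}$ over these $S$.

The lower bounds imply $c(U)\ge0$ for all $U$. By Theorems \ref{th:tau} and \ref{th:ist}, they say exactly that $b$ is a highest element of $\B_{\ge0}$. Let $p\otimes b_0$ be its image under (\ref{split}). The upper bounds say that $T^{-\lambda_L}b$ is stable. By (\ref{stab}) and Lemma \ref{le:null}, this means that $b_0$ is null. A null element is highest, so $p\otimes b_0$ is then highest if and only if $p$ is. Thus our $S$ are in bijection with the pairs consisting of $p\in\cP_+$ and a null $b_0$. Contents add, and (\ref{taub}) with $\deg b_0=0$ gives $\cE(p)=\lambda_L(S)-c(S)$.
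\end{proof}

\begin{example}
Let $\g=A^{(1)}_{n-1}$ and $\cP=B^{0,1}$. For a contributing shape, concavity in $j$ between occupied lengths gives $P^{(a)}_j\ge0$ for all $j$. These numbers are the Dynkin labels of $\Lambda_0-\sum_s\min(j,j_s)\alpha_{a_s}$, which must therefore lie in $\Lambda_0+\Z\delta$. So $m^{(a)}_j$ is independent of $a$, and $P^{(a)}_j=\delta_{a,0}$. Theorem \ref{th:XM} yields
\[
\sum_{p\in\cP_+}v^{\cE(p)}e^{-\beta(p)}=\prod_{j\ge1}\frac1{1-ve^{-j\delta}} .
\]
Thus $B^{0,1}$ has one component $B(\Lambda_0-|\pi|\delta)$ for each partition $\pi$, as the Fock representation does. The energy of its highest element is the number of parts of $\pi$.
\end{example}

\section{Connection with the $D^{(1)}_n$ cellular automaton}\label{sec:D}

Let $\g=D_n$. For a single factor $B^{a,l}$ with $a\in\{1,n-1,n\}$, only the empty shape contributes to the fermionic formula \cite{HKOTY}. By Theorem \ref{th:XM} these crystals are connected, so their elements have degree $0$. In particular $B^{1,l}$ is, as a $\g$-crystal, the crystal $B_l$ of Ref.~\cite{KSY2}.

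Let $\cP=B_{l_1}\otimes\cdots\otimes B_{l_L}$, and let $\Phi_D$ be the usual rigged configuration bijection, extended to all states by allowing negative riggings \cite{SS,OSSS}. In the convention of Ref.~\cite{KSY2} it has the following properties.
\begin{enumerate}
\item[(D1)] It turns $\tilde f_a$ into the operator that acts on the strings of color $a$ by the $sl_2$ rule and keeps $\rg(s)+Q(s,S)$ fixed for the other strings \cite{Sak}.
\item[(D2)] Prefixing an empty box of capacity $l$ adds $\varpi_{1,l}$ to the riggings. This is read off from the algorithm, which refers only to differences between vacancy numbers and riggings.
\item[(D3)] It is invariant under the combinatorial $R$ of affine crystals. For $p\in\cP_+$ and $S=\Phi_D(p)$, the energy $\cE_{v_0}(p)$ of Ref.~\cite{KSY2} equals $\lambda_L(S)-c(S)$ \cite{SS}.
\end{enumerate}

\begin{proposition}
One has $S(\Phi(p))=\Phi_D(p)$ for all $p\in\cP$, so $R$ is the usual combinatorial $R$. For $p\in\cP_+$, the tau functions and generalized energies of Ref.~\cite{KSY2} satisfy
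\begin{gather*}
\tau^{(0)}_k=\cE_{v_0}(p_{[k]}),\qquad
\tau^{(1)}_k=\cE_{v_0^{\sigma_1}}(p_{[k]}),\\
\tau^{(n-1)}_k=\cE_{v^\ast_{n-1}}(p_{[k]}),\qquad
\tau^{(n)}_k=\cE_{v_{n-1}}(p_{[k]}).
\end{gather*}
\end{proposition}

\begin{proof}
The map $S\circ\Phi$ satisfies (D2) by Theorem \ref{th:ist}. The $sl_2$ case of (D2) shows that the bijection of Lemma \ref{le:one} is the usual one on all states, so (\ref{fa}) gives (D1). These two properties determine the map, by induction on $L$ and on the content. Indeed, a state that is not highest has the form $\tilde f_ap'$, and a highest state begins with an empty box. The claim on $R$ follows from (D3).

By definition $\tau^{(0)}_k$ is the right hand side of (\ref{main}). Since $p_{[k]}$ is highest, (D3) and (\ref{taub}) give $\cE(p_{[k]})=\cE_{v_0}(p_{[k]})$. This is the first equality. For $a\in\{1,n-1,n\}$, Theorem \ref{th:tau} gives $\tau^{(a)}_k=\tau_{\Phi(p)}(\lambda_k-\varpi_{a,l})$ with $l\gg0$. By (\ref{assoc}) we may replace $p$ by $p_{[k]}$ here. The last term of (\ref{taub}) is then the degree of an element of $B^{a,l}$, which is $0$. So $\tau^{(0)}_k-\tau^{(a)}_k$ is the coefficient of $\alpha_a$ in $\beta(p_{[k]})$.

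For $a=1$ this coefficient counts the letters other than $1$, with $\bar1$ counted twice. For $a=n$ it counts the letters $\bar n,\ldots,\bar1$, and for $a=n-1$ the letters $n,\overline{n-1},\ldots,\bar1$. By Theorem 4.1 of Ref.~\cite{KSY2}, which expresses the generalized energies as counting functions, these three numbers are $\cE_{v_0}-\cE_{v_0^{\sigma_1}}$, $\cE_{v_0}-\cE_{v_{n-1}}$ and $\cE_{v_0}-\cE_{v^\ast_{n-1}}$.
\end{proof}

These are the first four equalities of Conjecture 5.3 in Ref.~\cite{KSY2}. The fifth involves $\varphi_0$ and is not treated here.

We close with a problem. In the proof of Theorem \ref{th:tau}, semidefiniteness entered only through the inequality (\ref{diff}), while the reduction to stable elements works under (\ref{div}) alone. Does the tau function formula hold for indefinite $\g$ as well?

\end{document}
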